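\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Nearly equal distances in the plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $n$ points in the plane with mutual distances at least $1$, and
numbers $1\le t_1<\dots<t_k$ such that $|t_\ell/(t_i+t_j)-1|\ge\delta>0$
whenever $i\le j<\ell$. Erd\H os, Makai and Pach proved that, for large
$n$, at most $n^2/4+C_{k,\delta}n$ pairs of the points have their
distance in $\bigcup_\ell[t_\ell,t_\ell+1]$. We give a short,
self-contained proof of the full form of their theorem. A longest such
pair has boundedly many common neighbours, so we delete it and use
induction. The proof works for every $n$ and gives
$C_{k,\delta}=128k^2/\delta$ for $\delta<1$.
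\end{abstract}

\maketitle

\section{Introduction}

Let $d(p,q)$ be the Euclidean distance of $p$ and $q$. A finite set is
\emph{separated} if $d(p,q)\ge1$ for any two of its points $p\ne q$.

Erd\H os \cite{E} asked how often one distance can occur among $n$
points in the plane. If the distances are only required to lie in a
common unit interval, and the set is separated, the answer becomes
quadratic. Erd\H os, Makai, Pach and Spencer \cite{EMPS} showed that for
large $n$ it is $\lfloor n^2/4\rfloor$. This is attained by two
parallel columns of points placed far apart.

For $k$ unit intervals $[t_\ell,t_\ell+1]$, Erd\H os, Makai and Pach
\cite{EMP1} found the maximum to be
$\frac{n^2}{2}\bigl(1-\frac1{k+1}+o(1)\bigr)$. Here one takes $k+1$
equally spaced columns, so that $t_\ell=\ell t_1$. Extensions to higher
dimensions are due to the same authors \cite{EMP2} and to Frankl and
Kupavskii \cite{FK}.

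In \cite{EMP3} the planar bound is lowered to $n^2/4+O_{k,\delta}(n)$
when no $t_\ell$ is close to a sum of two smaller ones. For intervals
$[t_\ell,t_\ell+\alpha]$ the hypothesis is
\begin{equation}\label{old}
 t_\ell\notin\bigl[(1-\delta)(t_i+t_j),\ t_i+t_j+2\alpha\bigr]
 \qquad\text{for all } 1\le i\le j<\ell\le k.
\end{equation}
(It is displayed there for $\alpha=1$; cf.\ Remark 2.) The proof in
\cite{EMP3}, the only earlier one known to us, begins with an induction
on $k$ based on \cite{EMPS}. It then finds a large complete tripartite
subgraph $K(1,N,N)$ by a theorem of Erd\H os--Stone type, and makes it
homogeneous by a bipartite Ramsey theorem. After estimating angles in
two cases, it encloses the intersection of two circular rings in two
rhombs, referring to the first arXiv version of \cite{EMP2} for the
proof of this inclusion.

We need none of these steps. From \cite{EMP2,EMP3} we keep the idea of
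bounding, by area, the number of points in the intersection of two
rings. Our induction is the textbook proof of Mantel's theorem \cite{M},
in which both ends of an edge are deleted; see, e.g.,
\cite[Theorem 2.4.6]{G}. The new point is to delete a \emph{longest}
edge. Other edges may lie in many triangles, but for a longest one a few
lines of coordinate geometry confine the common neighbours to $2k^2$
rectangles of bounded size.

\section{The theorem and some remarks}

\begin{theorem}
Let $k\ge1$, $\delta\in(0,1)$ and $\alpha>0$. Let $1\le t_1<\dots<t_k$
satisfy
\begin{equation}\label{hyp}
 t_i+t_j-t_\ell\notin[-2\alpha,\ \delta t_i]
 \qquad\text{whenever } i\le j<\ell \text{ and } t_i>\alpha/\delta .
\end{equation}
Then, for every $n$, a separated set of $n$ points in $\R^2$ contains
at most
\[
 \frac{n^2}{4}+\frac{32k^2(\alpha+1)^2}{\delta}\,n
\]
pairs whose distance lies in $\bigcup_{\ell=1}^k[t_\ell,t_\ell+\alpha]$.

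Only the coefficient of $n$ can be improved, even if the intervals are
very short. Namely, let $k\ge2$, $n\ge1$ and $\varepsilon>0$, let
$t_\ell=2^{\ell+1}-3$ for $\ell<k$, and let
$t_k\ge\max\{2^{k+1},n^2/\varepsilon\}$. Then \eqref{old} and
\eqref{hyp} hold for $\alpha=1$ and every $\delta\in(0,1)$, and some
separated set of $n$ points has at least $n^2/4+(k-1)n-O_k(1)$ pairs
with distance in $\bigcup_{\ell=1}^k[t_\ell,t_\ell+\varepsilon]$. For
$\varepsilon<1$ this holds with equality.
\end{theorem}

\step{Remark 1.}
This contains both forms of the theorem of \cite{EMP3}. Condition
\eqref{old} says that $t_i+t_j-t_\ell\notin[-2\alpha,\delta(t_i+t_j)]$,
so it implies \eqref{hyp}. So does the condition
$|t_i+t_j-t_\ell|\ge\delta(t_i+t_j)$ of the abstract, because
$\delta(t_i+t_j)\ge2\delta t_i>\max\{2\alpha,\delta t_i\}$ for
$t_i>\alpha/\delta$. Since $2^{k+1}\le\max\{3^{k-1},32\}$, the examples
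cover the range $t_k\ge\max\{3^{k-1},Cn^2/\varepsilon\}$ given in
\cite{EMP3}, with $C=32\max\{1,\varepsilon\}$.

\step{Remark 2.}
In \cite{EMP3} the case $\alpha>1$ is obtained by rescaling, which
turns the summand $2$ of the hypothesis into the $2\alpha$ of
\eqref{old}. This change is necessary. Let $1<\beta<\alpha$, $k=2$,
$t_1=t$ and $t_2=2t+2\beta>2t_1+2$, and take the $n=3m$ points of
$\{0,\,t+\beta,\,2t+2\beta\}\times\{1,\dots,m\}$. For large $t$, all
$n^2/3$ pairs from different columns have their distance in
$[t_1,t_1+\alpha]\cup[t_2,t_2+\alpha]$.

\step{Remark 3.}
Problem 2 of \cite{EMP3} asks about intervals whose length grows with
$n$. For fixed $k$ and $\delta$, the Theorem gives $n^2/4+o(n^2)$
whenever $\alpha=o(\sqrt n)$. The error term $\alpha^2n$ has the right
order already for $k=2$. Indeed, let $\alpha=2m$ and $n=2m^2q$, with
positive integers $m,q$. Take the grid
$\{1,\dots,m\}\times\{1,\dots,mq\}$ and its translate by $(T,0)$, and
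put $t_1=1$, $t_2=T-m$. For large $T$, \eqref{old} holds and all
$n^2/4$ pairs joining the two grids are counted. So are the
$n(m^2-1)/2$ pairs inside the $2q$ disjoint $m\times m$ blocks that
make up the grids.

\section{The proof of the theorem}

\step{1.}
Put $K:=64k^2(\alpha+1)^2/\delta$. Given a separated set, join two of
its points by an edge if their distance lies in
$\bigcup_\ell[t_\ell,t_\ell+\alpha]$.

\begin{claim}
The endpoints $x,y$ of a longest edge have at most $K$ common
neighbours.
\end{claim}

The Claim gives the required bound $n^2/4+Kn/2$ by induction on $n$.
If there is no edge, there is nothing to prove. Otherwise at most
$1+(n-2)+K$ edges meet $\{x,y\}$. The remaining $n-2$ points form a
separated set, so the total number of edges is at most
\[
 \frac{(n-2)^2}{4}+\frac{K(n-2)}{2}+(n-1+K)=\frac{n^2}{4}+\frac{Kn}{2}.
\]

\step{2.}
We prove the Claim. Let $c:=d(x,y)$, and let $\ell$ be the largest
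index with $t_\ell\le c$. As $xy$ is an edge, $c\le t_\ell+\alpha$. For
a common neighbour $z$, the distances $a:=d(x,z)$ and $b:=d(y,z)$ are
at most $c$. Hence
\[
 a\in[t_i,t_i+\alpha],\quad b\in[t_j,t_j+\alpha]
 \qquad\text{for some } i,j\le\ell .
\]
Divide the common neighbours into $2k^2$ classes, according to such a
pair $(i,j)$ and a closed side of the line $xy$ containing $z$. Fix one
class. By symmetry we may assume that $i\le j$, that $x=(0,0)$ and
$y=(c,0)$, and that its points $z=(u,v)$ have $v\ge0$. From $a,b\le c$
we get $0\le u\le c$.

Every point of the class satisfies
\begin{equation}\label{height}
 2v\ge\delta t_i-\alpha .
\end{equation}
This is trivial if $t_i\le\alpha/\delta$, so let $t_i>\alpha/\delta$.
We have $t_\ell\le c\le a+b\le t_i+t_j+2\alpha$. Therefore
$t_i+t_j-t_\ell\ge\delta t_i$, by \eqref{hyp} if $j<\ell$, and
trivially if $j=\ell$. Adding $a\le u+v$ and $b\le(c-u)+v$, we obtain
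\[
 2v\ge a+b-c\ge t_i+t_j-t_\ell-\alpha\ge\delta t_i-\alpha .
\]

\step{3.}
Let $(u,v)$ and $(u',v')$ be two points of the class, at distances
$a,b$ and $a',b'$ from $x,y$. Since $2cu=c^2+a^2-b^2$,
\[
 2c\,|u-u'|\le\alpha(a+a')+\alpha(b+b')\le4c\alpha,
 \qquad\text{so}\qquad |u-u'|\le2\alpha .
\]
Next we use $v^2=a^2-u^2$ and $0\le u\le a\le t_i+\alpha$, and then
\eqref{height} for both points:
\[
 |v-v'|\,(v+v')\le\alpha(a+a')+2\alpha(u+u')\le6\alpha(t_i+\alpha)
 \le\frac{6\alpha}{\delta}\,(v+v'+2\alpha).
\]
If $v+v'\ge2\alpha$, this gives $|v-v'|\le12\alpha/\delta$. Otherwise
$|v-v'|\le v+v'<2\alpha$.

Thus the class lies in a $2\alpha\times(12\alpha/\delta)$ rectangle. The
open discs of radius $1/2$ about its points are disjoint, so it has at
most
\[
 \frac4\pi\,(2\alpha+1)\Bigl(\frac{12\alpha}{\delta}+1\Bigr)
 \le\frac{32(\alpha+1)^2}{\delta}
\]
points. Summing over the $2k^2$ classes proves the Claim, and with it
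the upper bound.

\step{4.}
For sharpness we use the two columns of \cite{EMPS}, as does
\cite{EMP3}, with a slightly different choice of the $t_\ell$. Our
numbers satisfy $t_\ell\ge2t_{\ell-1}+3$ for $2\le\ell\le k$. Hence
$t_\ell>t_i+t_j+2$ for $i\le j<\ell$, which gives \eqref{old} and
\eqref{hyp} for $\alpha=1$. Take the set
\[
 \bigl(\{0\}\times\{1,\dots,\lceil n/2\rceil\}\bigr)\cup
 \bigl(\{t_k\}\times\{1,\dots,\lfloor n/2\rfloor\}\bigr).
\]
The $\lfloor n^2/4\rfloor$ distances between the columns lie between
$t_k$ and $\sqrt{t_k^2+n^2}\le t_k+\varepsilon$. For each $\ell<k$, the
distance $t_\ell$ occurs inside the columns at least $n-2t_\ell$ and at
most $n$ times. Together these are $n^2/4+(k-1)n-O_k(1)$ pairs. If
$\varepsilon<1$, no other pair is counted, since the distances inside
the columns are integers smaller than $t_k$. Finally, magnifying the
example in a ratio $\lambda>1$ gives the same count for intervals of
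length $\lambda\varepsilon$, with \eqref{old} valid for
$\alpha=\lambda$. \hfill$\blacksquare$

\step{Remark 4.}
Problem 1 of \cite{EMP3} asks whether, for $\alpha=1$, the term
$\delta(t_i+t_j)$ in \eqref{old} can be replaced by
$C(t_i+t_j)^\gamma$, where $C>0$ and $0\le\gamma<1$. It cannot, if the
constants are to remain independent of the $t_\ell$. Let $k=2$, $t_1=t$
and $t_2=2t-2C(2t)^\gamma$. Take an isosceles triangle with horizontal
base of length $t_2+1/2$ and legs of length $t_1+1/2$. Starting from
each vertex, place a vertical column of $m=n/3$ points with unit
spacing. If $w=(w_1,w_2)$ is a side vector of the triangle and $|s|<m$,
then
\[
 \bigl|\,|w+(0,s)|-|w|\,\bigr|\le\frac{2m|w_2|+m^2}{|w|}.
\]
For fixed $m$ this tends to $0$ as $t\to\infty$, because
$t_2/(2t_1)\to1$ forces $|w_2|/|w|\to0$. So for large $t$ all $n^2/3$
pairs from different columns are counted.

\end{document}
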